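\documentclass[10pt, a4paper, notitlepage]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\let\emph\textbf

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gtl}{\operatorname{Gtl}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\relpreFuk}{\operatorname{relFuk}^{\mathrm{pre}}}
\newcommand{\Min}{\mathrm{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}

\title{Relative Fukaya Categories via Bordered Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

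\begin{document}
\maketitle

\begin{abstract}
Van de Kreeke has shown that the deformed gentle algebra of a geometrically consistent dimer computes the relative Fukaya category on transversal sequences of zigzag curves. The original proof classifies the terms of all Kadeishvili trees of a minimal model.

We give a short proof of this theorem, for the same minimal model and with the same signs, in which no tree is evaluated. We write down the $A_\infty$-functor from curves to twisted complexes directly, as a count of polygons with one side on the dual graph of the dimer.

The functor equation holds because a polygon with one reflex corner can be cut in exactly two ways. A local observation then shows that this equation is the recursion which defines the minimal model.
\end{abstract}

\tableofcontents

\section{Introduction}
The Fukaya category of a punctured surface can be approached through curves or through arcs. The gentle algebra $\Gtl Q$ is built from the arcs of a dimer $Q$, and closed curves appear as twisted complexes over it \cite{Bocklandt, HKK}. Both pictures deform once disks are allowed to cover the punctures. Curves lead to Seidel's relative Fukaya category \cite{Seidel-relative}, and arcs to the curved category $\Gtl_q Q$ of Bocklandt and van de Kreeke \cite{BK}.

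The main theorem of van de Kreeke's paper \cite[Section 9.6]{vdK} compares the two. The zigzag paths of $Q$ form a category $\LL_q$ of twisted complexes over $\Gtl_q Q$. If $Q$ is geometrically consistent, then the transversal part of its minimal model is strictly isomorphic to the relative Fukaya pre-category of the zigzag curves:
\begin{equation*}
(\Min\LL_q)_{\mathsf{tr}} \xrightarrow{\ \sim\ } \relpreFuk Q|_{\Ob\LL}.
\end{equation*}
The proof occupies Sections 6--9 and Appendix C of \cite{vdK}. It computes the deformed homotopy, classifies the terms of all Kadeishvili trees, draws a disk for each term, reconstructs a tree from each disk, and compares signs type by type. Here we replace these steps by one cancellation argument.

\subsection*{Results}
\paragraph*{The comparison theorem}
Theorem \ref{th:main} is the statement above, for every geometrically consistent dimer and every choice of spin structures, with one deformation parameter per puncture. It holds for a class of homological splittings which includes the one chosen in \cite{vdK}.

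\paragraph*{A formula for the functor}
The minimal model comes with a quasi-isomorphism $\Min\LL_q \to \LL_q$. The proof gives all of its components on transversal sequences by the closed formula \eqref{eq:F}.

\subsection*{The minimal model calculation}
\paragraph*{Step 1} We draw the dual graph $\Gamma$ of $Q$ in general position with respect to the zigzag curves. Morphisms between zigzag paths become paths in $\Gamma$, which we call tracks. The higher products of $\Gtl_q Q$ become plane graphs mapping to $\Gamma$, which we call webs.

\paragraph*{Step 2} A bordered disk is a polygon with one side on a track and all other sides on zigzag curves. Counting bordered disks defines maps $F^N$ from sequences of intersection points to morphisms of $\LL_q$. Now allow one reflex corner, and prolong one of its two sides into the interior. Prolonging a curve cuts the polygon in two. Prolonging the track cuts it along a web. Every term of the $A_\infty$-functor equation for $F$ arises once in this way, and the two cuts of one polygon cancel.

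\paragraph*{Step 3} For $N \geq 2$, the values of $F^N$ lie in the summand $R$ of the splitting. This can be seen at the two ends of the track. A functor with this property satisfies Kadeishvili's recursion, so the disk counts are the products of the minimal model.

\subsection*{Context}
We quote two results: the curved $A_\infty$-relations for $\Gtl_q Q$, and the homotopy transfer theorem. Both are already needed to state the theorem. We use the definitions of \cite{vdK}, but none of its lemmas.

Cutting at a reflex corner is the standard proof of the $A_\infty$-relations on a surface \cite{Abouzaid}. Maps like $F^1$ are known from the theory of immersed curves in link homology and bordered Floer homology \cite{Zibrowius, KWZ, CG}. Plane graphs describe higher products in \cite{BK, LOT}. Our contribution is to combine these ideas into a functor in all arities with curved target, and to recognize it as the transfer functor. Appendix \ref{sec:discussion} has more detail.

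\subsection*{Structure of the paper}
Sections \ref{sec:ainfty}--\ref{sec:fukaya} fix the definitions. Section \ref{sec:zigzag} carries out Step 1 and constructs a splitting. Section \ref{sec:disks} carries out Steps 2 and 3 and ends with the main result.

\subsection*{Conventions}
Degrees and sign exponents lie in $\mathbb{Z}/2\mathbb{Z}$, and $\|a\| = |a| - 1$. Composition is written from right to left. Immersed disks preserve orientation and are taken up to reparametrization. Their corners are numbered clockwise.

We use the following \emph{covering principle}. Let $D$ be an immersed disk and $U$ an open disk in the surface. A component of $D^{-1}(U)$ without boundary points maps to $U$ by a proper local homeomorphism, so it is a copy of $U$.

\section{Preliminaries on $A_\infty$-categories}
\label{sec:ainfty}
In this section, we state the homotopy transfer theorem in its recursive form.

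Let $B$ be a ring of power series over $\mathbb{C}$ in finitely many variables, with maximal ideal $\mm$. For a vector space $V$, write $V_B = B \widehat{\otimes} V$. A $B$-linear map $V_B \to W_B$ is bijective as soon as it is bijective modulo $\mm$. A \emph{deformation} $\cC_q$ of an $A_\infty$-category $\cC$ is a $B$-linear, possibly curved $A_\infty$-structure $\mu_q$ on the spaces $\Hom_\cC(X, Y)_B$ which reduces to that of $\cC$. Signs are as in \cite{Seidel-book, vdK}: an operation applied to the left of $a_j, \dots, a_1$ produces $(-1)^{\|a_1\| + \dots + \|a_j\|}$.

\begin{definition}
A \emph{homological splitting} of $\cC$ is a graded decomposition $H \oplus \mu^1(R) \oplus R$ of each hom space, such that $\mu^1$ vanishes on $H$ and is injective on $R$.
\end{definition}

Let $\cC_q$ be a curvature-free deformation. Suppose that every $h \in H$ has a \emph{closed lift}, meaning an element $\iota^1(h) \in h + R_B$ annihilated by $\mu^1_q$. Since $\mu^1$ is injective on $R$, the lift reduces to $h$ modulo $\mm$. Hence $(u, g, r) \mapsto \iota^1(u) - \mu^1_q(g) + r$ is an isomorphism from $H_B \oplus R_B \oplus R_B$ onto the deformed hom space. In particular, closed lifts are unique.

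\begin{theorem}[{Homotopy transfer, \cite{Kadeishvili, Markl}, \cite[Proposition 1.12]{Seidel-book}}]
\label{th:transfer}
In this situation put $\mu^0_\Min = \mu^1_\Min = 0$. For $N \geq 2$, define multilinear maps $\mu^N_\Min$ with values in $H_B$ and $\iota^N$ with values in $R_B$ recursively by
\begin{equation}
\label{eq:transfer}
\sum_{k \geq 2} \ \sum_{\substack{n_1 + \dots + n_k = N \\ n_i \geq 1}} \mu^k_q (\iota^{n_k}, \dots, \iota^{n_1}) \ \equiv\ \iota^1 \mu^N_\Min - \mu^1_q \iota^N \pmod{R_B}.
\end{equation}
Then $\mu_\Min$ is an $A_\infty$-structure on the spaces $H_B$, and $\iota$ is a quasi-isomorphism from it to $\cC_q$.
\end{theorem}

This structure is the \emph{minimal model} $\Min\cC_q$ attached to the splitting. Unfolding the recursion gives a sum over planar trees with one minus sign per internal node, which is how the model is defined in \cite[Section 2.3]{vdK}.

\section{Preliminaries on gentle algebras}
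\label{sec:gentle}
In this section, we review dimers, their zigzag curves and the category $\Gtl_q Q$.

\subsection{Dimers and zigzag paths}
A \emph{dimer} $Q$ is a finite quiver embedded in a closed connected oriented surface $S$, whose complement consists of disks, each bounded by an oriented cycle of length at least three. Its vertices, arrows and faces are called \emph{punctures}, \emph{arcs} and \emph{polygons}. Incoming and outgoing arcs alternate around each puncture. We put $B = \mathbb{C}[[Q_0]]$, with one variable per puncture. For an immersed disk $D$, the \emph{weight} $q_D \in B$ is the product of the punctures covered by its interior, with multiplicity.

An \emph{angle} $a \to b$ is a counterclockwise rotation around a puncture from an end of the arc $a$ to an end of the arc $b$. It may exceed a full turn. Each arc also has a single empty angle $\id_a$. The degree of an angle is the number of polygon corners it sweeps. The product of two nonempty angles is their concatenation if the arc ends match, and zero otherwise. A \emph{discrete disk} is an immersed polygon each of whose sides runs once along an arc.

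In each polygon, cut off every corner by a segment joining the midpoints of its two arcs, oriented like these arcs. At each midpoint, continue the segment arriving on one side of the arc by the segment leaving on the other. The resulting closed curves are the \emph{zigzag curves}, and the arcs visited by one of them form a \emph{zigzag path}. We use the same letter for both. We fix a \emph{spin structure}, that is, a value $\# \in \mathbb{Z}/2\mathbb{Z}$ for each segment. Segments with $\# = 1$ carry a \emph{star}.

\subsection{Geometric consistency}
Lift $Q$ to the universal cover $\tilde S$ of the closed surface. Two zigzag paths pass through each arc $a$, giving four rays which start at $a$. The dimer is \emph{geometrically consistent} if for every $a$ these rays contain no arc twice, apart from their common first entry. We assume this from now on. The lifts of zigzag curves to $\tilde S$ are called \emph{lines}.

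\begin{lemma}
\label{th:lines}
Lines are properly embedded, and two distinct lines meet at most once. Every discrete disk has at least three sides.
\end{lemma}

\begin{proof}
Lines can meet themselves or each other only at midpoints of arcs. By consistency, a line never meets itself and never meets another line twice. It is proper because it never returns to an arc. Thus $\tilde S$ is a plane, and every line separates it.

An arc of $\tilde S$ is crossed by exactly two lines, once each. These are precisely the lines which separate its endpoints. The endpoints are therefore distinct, and they determine the midpoint and hence the arc. So no discrete disk has one side, and the lifted boundary of a disk with two sides would run along one arc and back. Its winding number around all other points would vanish. This is impossible, since the winding number counts preimages.
\end{proof}

\subsection{The deformation $\Gtl_q Q$}
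\begin{definition}
\label{def:gtl}
The objects of $\Gtl_q Q$ are the arcs, and its hom spaces are the completed $B$-spans of the angles. The operations are as follows.
\begin{itemize}
\item The curvature of an arc is the sum of the full turns at its two ends, each multiplied by the variable of its puncture.
\item We have $\mu^1 = 0$ and $\mu^2(\alpha, \beta) = (-1)^{|\beta|} \alpha\beta$.
\item For $k \geq 3$, the product $\mu^k$ is a sum over discrete disks $D$. If $D$ has interior angles $\alpha_1, \dots, \alpha_k$, then it contributes
\begin{equation*}
q_D \beta \ \text{ to } \ \mu^k(\beta\alpha_k, \alpha_{k-1}, \dots, \alpha_1), \qquad (-1)^{|\beta|} q_D \beta \ \text{ to } \ \mu^k(\alpha_k, \dots, \alpha_2, \alpha_1\beta),
\end{equation*}
for each angle $\beta$ such that the concatenation is nonzero. For empty $\beta$ the two rules coincide and count once.
\end{itemize}
\end{definition}

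By \cite{BK}, these operations have degree $2 - k$ and satisfy the curved $A_\infty$-relations. The reduction modulo $\mm$ is $\Gtl Q$. From here on, $\mu$ without a subscript denotes these operations, extended to direct sums of arcs.

\section{Preliminaries on Fukaya categories}
\label{sec:fukaya}
In this section, we describe the relative Fukaya pre-category of the zigzag curves, following \cite{Abouzaid} and \cite[Section 4.5]{vdK}.

A \emph{crossing} $p: L \to L'$ is the midpoint of an arc together with an ordering of the two branches through it, the first on $L$ and the second on $L'$. It is odd if the second branch crosses the first from left to right, and even otherwise.\footnote{This is the convention of \cite[Sections 4.5 and 6.3]{vdK}, and the one for which clockwise numbering gives products of degree $2 - N$. The definition in \cite[Section 4.1]{vdK} is worded for the opposite orientation.}

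Let $p_i: L_{i-1} \to L_i$ be crossings for $1 \leq i \leq N$. A \emph{smooth disk} with these inputs and with output $r: L_0 \to L_N$ is an immersed polygon with corners $p_1, \dots, p_N, r$ and sides $s_0, \dots, s_N$ on $L_0, \dots, L_N$. The sides $s_{i-1}$ and $s_i$ follow the two branches of $p_i$, and $s_0$ and $s_N$ follow those of $r$. All corners are \emph{convex}, which means that they fill one quadrant.

Put $\varepsilon_i = 0$ if $L_i$ runs clockwise along $s_i$, and $\varepsilon_i = 1$ otherwise. Abbreviate $\maltese_j = \|p_1\| + \dots + \|p_j\|$, with $\maltese_0 = 0$. The clockwise boundary turns right at each corner, so
\begin{equation}
\label{eq:degrees}
\|p_i\| = \varepsilon_{i-1} + \varepsilon_i, \qquad |r| = \varepsilon_0 + \varepsilon_N = \maltese_N.
\end{equation}
Let $\#(P)$ be the number of stars along the boundary of a smooth disk $P$. Abouzaid's sign and the disk count are
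\begin{equation}
\label{eq:nu}
\sigma(P) = \#(P) + \sum_{i=1}^N |p_i| \varepsilon_i + |r| \varepsilon_N, \qquad \nu^N(p_N, \dots, p_1) = \sum_P (-1)^{\sigma(P)} q_P \, r(P).
\end{equation}
The sum runs over all smooth disks with the given inputs, and $r(P)$ is the output. It converges by Lemma \ref{th:finite} below. Lemma \ref{th:lines} gives $\nu^1 = 0$.

\begin{definition}
The objects of $\relpreFuk Q|_{\Ob\LL}$ are the zigzag curves. A sequence of them is \emph{transversal} if its members are pairwise distinct. The hom space between two distinct curves is the free $B$-module on their crossings, and the products on transversal sequences are the $\nu^N$.
\end{definition}

\section{The category of zigzag paths}
\label{sec:zigzag}
In this section, we express zigzag paths, their morphisms and the products $\mu^k$ in terms of the dual graph. We then construct a homological splitting.

\subsection{The dual graph}
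\label{sec:dual}
Place a vertex in the middle of each polygon, inside its ring of zigzag segments. For each arc $a$, join the two adjacent vertices by an edge which crosses $a$ between its midpoint and its head. Call the resulting graph $\Gamma$. We draw the edge so that it meets only the two segments leaving the midpoint of $a$, once each. These two intersections are the \emph{marked points} of the edge. The one to the left of $a$ is \emph{positive}, and the other is \emph{negative}. For a marked point $x$, let $a(x)$ be the arc dual to its edge.

The graph $\Gamma$ divides $S$ into \emph{cells}, one around each puncture. We regard a cell as an abstract polygon. Its edges are alternately incoming and outgoing, according to their arcs. The marked points divide the zigzag curves into \emph{chords}. The following facts are read off from the construction, see Figure \ref{fig:cell}.
\begin{itemize}
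\item Each corner of a cell is cut off by one chord $c$, oriented from the incoming to the outgoing edge. Its ends $c^-$ and $c^+$ are negative and positive respectively. Going counterclockwise we meet $c^-$, then the corner, then $c^+$.
\item Two chords which end on the same outgoing edge cross once, and there are no other crossings. If we name them $c, d$ in counterclockwise order, then their ends appear in the order $c^-, d^-, c^+, d^+$.
\item The chords divide a cell into \emph{tiles}: a triangle at each outgoing edge, a quadrilateral at each corner, and a central tile containing the puncture.
\end{itemize}
Each chord $c$ borders the central tile from its starting point to its crossing. This part of $c$ lies on one zigzag segment. We write $\# c$ for the value of that segment and place its star, if any, on this part of $c$. This choice does not affect \eqref{eq:nu}.

\begin{figure}[ht]
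\centering
\begin{tikzpicture}[>=stealth]
\fill[gray!20] (2,0.4) -- (2,2) -- (-1,2) -- cycle;
\draw[very thick] (-2,-2) rectangle (2,2);
\draw[gray, dashed, ->] (0,0) -- (0,2.6);
\draw[gray, dashed, ->] (0,0) -- (0,-2.6);
\draw[gray, dashed, ->] (2.6,0) -- (0.1,0);
\draw[gray, dashed, ->] (-2.6,0) -- (-0.1,0);
\draw[->] (2,0.4) -- (-1,2) node[pos=0.33, below] {$c$};
\draw[->] (-2,0.4) -- (1,2) node[pos=0.33, below] {$d$};
\draw[->] (-2,-0.4) -- (1,-2);
\draw[->] (2,-0.4) -- (-1,-2);
\fill (0,0) circle (0.05) node[below right] {$q$};
\node[right] at (2,0.45) {$c^-$};
\node[above] at (1,2) {$d^-$};
\node[above] at (-1,2) {$c^+$};
\node[left] at (-2,0.45) {$d^+$};
\end{tikzpicture}
\caption{The cell of a four-valent puncture $q$. The graph $\Gamma$ is thick and the arcs are dashed. The half cut off by the chord $c$ is shaded. It consists of two tiles.}
\label{fig:cell}
\end{figure}

\begin{lemma}
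\label{th:onechord}
A line has at most one chord in each cell of $\tilde S$.
\end{lemma}

\begin{proof}
Otherwise the central tile has two sides on the line. Follow the line from the earlier side to the later one. At the end of the earlier side we cross a second line, which we never cross again. This second line separates the two sides, although it avoids the interior of the tile. This is a contradiction.
\end{proof}

\subsection{Tracks and webs}
\begin{definition}
A \emph{track} is a nonconstant path between marked points which runs counterclockwise along the boundary of a cell, possibly several times around. It is \emph{outer} if it starts at a positive point and ends at a negative point.
\end{definition}

A track from $x$ to $y$ determines an angle $a(x) \to a(y)$, whose degree is the number of vertices passed. Each nonempty angle comes from exactly one such track. If $x \neq y$ lie on one edge, then the empty angle comes from the segment from $x$ to $y$. This segment is a track for exactly one side of the edge. The tracks and the identities $\id_x$ of the summands therefore form a basis of the endomorphisms of $\bigoplus_x a(x)$. We write $\gamma_2\gamma_1$ for a concatenation of tracks only when it is again a track.

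\begin{definition}
A \emph{web} is a finite connected graph $G$ in a closed disk, together with a locally injective map $G \to \Gamma$ sending edges into edges, such that:
\begin{itemize}
\item $G$ meets the boundary exactly in its leaves $z_0, \dots, z_{k-1}$, where $k \geq 1$. They are numbered clockwise and map to marked points. We put $z_k = z_0$.
\item A neighborhood of any other vertex is identified with a neighborhood of a vertex of $\Gamma$, respecting cyclic orders.
\item The boundary of each face enclosed by $G$ runs once around a cell.
\end{itemize}
Let $q_G$ be the product of the punctures of the enclosed faces. Walking along $G$ from $z_{i-1}$ to $z_i$, with the complement on the left, gives a track $\omega_i$. Webs are taken up to oriented homeomorphism.
\end{definition}

A web without inner vertices is the segment between the two marked points of an edge, and has $k = 2$. By planar duality, any other web is the same as a discrete disk with $k$ sides, together with a marked point on the edge dual to each side. Indeed, given the disk, take the preimage of $\Gamma$ and let its legs end at the chosen points. Given the web, take one polygon of $Q$ for each inner vertex and glue the polygons as the edges prescribe. The result is a disk because $G$ is connected and plane, and it is immersed by the third condition. Its interior angles are the $\omega_i$ and its weight is $q_G$. Such a web has $k \geq 3$ by Lemma \ref{th:lines}.

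\begin{lemma}
\label{th:products}
Let $k \geq 2$ and let $\gamma_1, \dots, \gamma_k$ be tracks, each starting where the previous one ends. Then $\mu^k(\gamma_k, \dots, \gamma_1)$ is the sum of the following terms, where $G$ ranges over webs and $\gamma$ over tracks:
\begin{center}
\begin{tabular}{lll}
(a) & $(-1)^{|\gamma_1|} \gamma_2\gamma_1$ & if $k = 2$ and the concatenation is a track, \\
(b) & $q_G \gamma$ & if $(\gamma_1, \dots, \gamma_k) = (\omega_1, \dots, \omega_{k-1}, \gamma\omega_k)$, \\
(c) & $(-1)^{|\gamma|} q_G \gamma$ & if $(\gamma_1, \dots, \gamma_k) = (\omega_1\gamma, \omega_2, \dots, \omega_k)$, \\
(d) & $q_G \id_{z_0}$ & if $(\gamma_1, \dots, \gamma_k) = (\omega_1, \dots, \omega_k)$.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $x$ be the start of $\gamma_1$ and $y$ the end of $\gamma_k$. First let $k = 2$. If $\gamma_2$ continues in the direction of $\gamma_1$, we get (a). If it reverses direction, then the two tracks belong to different ends of their common arc. The product then vanishes unless one of them represents an empty angle, and so is the segment between the marked points of an edge. Take this segment as the web. We get (b) if only $\gamma_1$ is such a segment, (c) if only $\gamma_2$ is, and (d) if both are.

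For $k \geq 3$, fix a contribution of a discrete disk in Definition \ref{def:gtl}. The junctions of the tracks determine the leaves $z_1, \dots, z_{k-1}$ of its web. For nonempty $\beta$, the first rule gives (b) with $z_0 = x$ and the second gives (c) with $z_0 = y$. For empty $\beta$, both $x$ and $y$ lie on the edge of the remaining leg, and $z_0$ must be the one which this leg reaches first. We get (b) if it reaches $x$ before $y$, (c) if it reaches $y$ before $x$, and (d) if $x = y$. In the first two cases $\gamma$ is the segment from $x$ to $y$, which is even. Conversely, each term (b), (c) or (d) comes in this way from the disk dual to its web.
\end{proof}

\subsection{Deformed zigzag paths}
\label{sec:deformed}
Let $c$ be a chord in the cell of the puncture $q_c$. It divides the boundary of the cell into the \emph{short track} $\alpha_c$ from $c^-$ to $c^+$ and the \emph{long track} $\alpha'_c$ from $c^+$ to $c^-$. Both are odd. In this notation, the twisted complexes of \cite[Section 7.1]{vdK} read as follows.

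\begin{definition}
The \emph{deformed zigzag path} $L$ is the pair
\begin{equation*}
\Big( \bigoplus_{x \in L \cap \Gamma} a(x), \quad \delta = \sum_{c \subset L} (-1)^{\# c} (\alpha_c + q_c \alpha'_c) \Big).
\end{equation*}
These are the objects of $\LL_q$. Morphisms are those of the direct sums. The product $\mu^k_{\LL_q}$ is obtained from $\mu$ by inserting any number of copies of $\delta$ before, between and after the arguments. The reduction modulo $\mm$ is denoted $\LL$.
\end{definition}

Short tracks run from negative to positive points, so no short track can follow another. This makes the sums converge.

\begin{lemma}
\label{th:flat}
The category $\LL_q$ is curvature-free, and $\alpha_c - q_c \alpha'_c$ is closed for every chord $c$.
\end{lemma}

\begin{proof}
We claim that a product of short and long tracks has no terms (b), (c) or (d). Otherwise lift the web to $\tilde S$. Successive tracks lie on opposite sides of a leg, so they belong to consecutive chords $c_1, \dots, c_k$ of a line. Let $c_0$ be the other neighbor of $c_1$ on this line. In cases (b) and (d), the track $\gamma_k$ reaches $z_0$ on the side opposite to $\gamma_1$. Hence $c_0$ and $c_k$ lie in the same cell, against Lemma \ref{th:onechord}. Case (c) is symmetric.

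Only the terms (a) remain. They give $\mu^2(\delta, \delta) = -\sum_c q_c (\alpha_c\alpha'_c + \alpha'_c\alpha_c)$, which cancels the curvature of the arcs. They also show that $\alpha_c$ and $q_c\alpha'_c$ both have differential $-(-1)^{\# c} q_c (\alpha_c\alpha'_c + \alpha'_c\alpha_c)$.
\end{proof}

\subsection{Homological splitting}
Let $c, d$ be crossing chords with ends in the order $c^-, d^-, c^+, d^+$. Write $[x, y]$ for the shortest track from $x$ to $y$ in their cell. To the two crossings at their common point we attach
\begin{equation}
\label{eq:hp}
h_p = \begin{cases} (-1)^{\# c} [c^-, d^-] - (-1)^{\# d} [c^+, d^+] & \text{for the odd crossing } p: c \to d, \\ [d^-, c^+] & \text{for the even crossing } p: d \to c. \end{cases}
\end{equation}
Choose a short track $\alpha_0$ on each zigzag path, its \emph{co-identity}. Let $H \subset \Hom_\LL(L, L')$ be spanned by the $h_p$ for all crossings $p: L \to L'$, together with $\id_L = \sum_x \id_x$ and $\alpha_0$ if $L = L'$.

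\begin{definition}
A homological splitting of $\LL$ is \emph{admissible} if its first summand is this $H$ and its summand $R$ contains all outer tracks.
\end{definition}

\begin{lemma}
\label{th:splitting}
Admissible splittings exist, and the listed generators form a basis of $H$.
\end{lemma}

\begin{proof}
We work modulo $\mm$. Then $\delta$ consists of short tracks, and the differential of $\LL$ is
\begin{equation*}
\partial\rho = \mu^2(\delta, \rho) + \mu^2(\rho, \delta) + \mu^3(\delta, \rho, \delta).
\end{equation*}
A track from a negative to a positive point cannot be composed with $\delta$, so the even $h_p$ and the $\alpha_c$ are closed. For odd $p$, the two terms of $h_p$ have differentials $\mp(-1)^{\# c + \# d} [c^-, d^+]$, which cancel. Since $\id_L$ is closed too, $\partial H = 0$.

Let $R_0$ be spanned by the tracks starting at positive points. A track starting at a negative point $c^-$ is longer than, equal to, or shorter than $\alpha_c$. The longer ones are the $\rho\alpha_c$, one for each track $\rho \in R_0$. A shorter one stops at the end of the chord which crosses $c$. There is thus one shorter track $\tau_p$ for each crossing $p$, and $h_p \equiv \pm\tau_p$ modulo $R_0$.

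The remaining basis elements $\alpha_c$ and $\id_x$ occur only for $L = L'$. They span a subcomplex $K$, which is the cellular cochain complex of the circle subdivided into chords. Choose a marked point $x_0$ and let $R_1$ be spanned by the $\id_x$ with $x \neq x_0$. Then $K = \langle \id_L, \alpha_0 \rangle \oplus \partial R_1 \oplus R_1$, with $\partial$ injective on $R_1$. For $L \neq L'$ put $K = R_1 = 0$.

Now let $\rho \in R_0$ be a track. The term $\mu^2(\delta, \rho)$ lies in $R_0$. The term $\mu^2(\rho, \delta)$ is $\pm\rho\alpha_c$, plus some $\pm\tau_p$ if $\rho$ represents an empty angle. A short track sweeps only one corner, so $\mu^3(\delta, \rho, \delta)$ consists of empty angles starting at negative points. Each of these is a $\tau_p$ or an $\id_x$. Therefore
\begin{equation*}
\partial\rho \equiv \pm\rho\alpha_c \pmod{R_0 + K + \langle \tau_p \rangle}.
\end{equation*}
We may thus replace each basis element $\tau_p$ by $h_p$ and each $\rho\alpha_c$ by $\partial\rho$. This shows that $R = R_0 \oplus R_1$ gives an admissible splitting.
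\end{proof}

\begin{remark}
\label{rem:dictionary}
The splitting of \cite[Section 6.3]{vdK} is admissible by its definition. In the notation used there, \eqref{eq:hp} reads $(-1)^{\#\alpha_4}\alpha_4 - (-1)^{\#\alpha_3}\alpha_3$ in situation B and $\id_{2 \to 5}$ in situation C. An outer track runs from $c^+$ to $e^-$ for two chords $c, e$ of one cell. Up to full turns it is $\alpha'$ (D) if $e = c$, it is $\id_{2 \to 5}$ (B) if $e$ directly follows $c$, it is $\beta$ or $\beta'$ (C) if $c$ directly follows $e$, and it is $\beta$ (A) otherwise. All of these, with any number of full turns, are among the listed generators of $R$.
\end{remark}

\section{From disks to morphisms}
\label{sec:disks}
In this section, we define the maps $F^N$, locate their values in the splitting and prove the functor equation. The main result follows by comparison with \eqref{eq:transfer}.

\subsection{Bordered disks}
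\begin{definition}
Let $N \geq 0$ and let $p_i: L_{i-1} \to L_i$ be crossings for $1 \leq i \leq N$. A \emph{bordered disk} with these inputs is an immersed polygon $D$ with convex corners $p_0, p_1, \dots, p_{N+1}$ such that:
\begin{itemize}
\item The corners $p_0$ and $p_{N+1}$ are marked points.
\item For $0 \leq i \leq N$, the side $s_i$ from $p_i$ to $p_{i+1}$ lies on $L_i$. At the inputs, the sides follow the prescribed branches.
\item The remaining side, read counterclockwise, is a track $\gamma(D)$ from $p_0$ to $p_{N+1}$. At each vertex of $\Gamma$ along it, $D$ fills just the corner of the cell.
\end{itemize}
\end{definition}

The interior of $D$ may cover punctures and parts of $\Gamma$. With $\varepsilon_i$ as in Section \ref{sec:fukaya}, we define
\begin{equation}
\label{eq:F}
\sigma(D) = \#(D) + \sum_{i=1}^N |p_i| \varepsilon_i, \qquad F^N(p_N, \dots, p_1) = \sum_D (-1)^{\sigma(D)} q_D \, \gamma(D) \in \Hom_{\LL_q}(L_0, L_N).
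\end{equation}
We have $\varepsilon_0 = 0$ exactly when the track starts on an incoming edge, and $\varepsilon_N = 0$ exactly when it ends on an outgoing edge. Together with \eqref{eq:degrees} this gives
\begin{equation}
\label{eq:trackdegree}
|\gamma(D)| = 1 + \varepsilon_0 + \varepsilon_N = 1 + \maltese_N.
\end{equation}

\begin{lemma}
\label{th:finite}
For each $n$, only finitely many smooth or bordered disks have weight outside $\mm^n$. In particular, \eqref{eq:nu} and \eqref{eq:F} converge.
\end{lemma}

\begin{proof}
By the covering principle, such a disk is glued from copies of tiles. It suffices to bound their number. Give each tile corner a formal size. At a marked point use $\pi/2$, and at a $v$-valent vertex of $\Gamma$ use $2\pi/v$. At a crossing use $\pi - \theta$ for the two quadrilaterals and $\theta$ for the other two tiles, where $0 < \theta < 2\pi/v$ for all $v$ that occur.

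The sizes sum to $2\pi$ at interior vertices of the disk and to at most $\pi$ at boundary vertices. For a tile $T$ put $\kappa(T) = 2\pi - \sum (\pi - \text{size})$, summed over its corners. Euler's formula gives $\sum_T \kappa(T) \leq 2\pi$. Triangles have $\kappa = \theta > 0$, and quadrilaterals have $\kappa = 2\pi/v - \theta > 0$. There are fewer than $n$ central tiles, so the total number of tiles is bounded.
\end{proof}

\begin{lemma}
\label{th:values}
We have $F^0 = \delta$. Moreover, $F^1(p) - h_p$ and all values of $F^N$ for $N \geq 2$ are series of outer tracks.
\end{lemma}

\begin{proof}
Let $N = 0$ and lift $D$ to $\tilde S$. Both ends of $s_0$ lie on the boundary of one cell, so $s_0$ is a chord $c$ of that cell by Lemma \ref{th:onechord}. Let $A$ be the open half of the cell which $D$ enters along $c$. The boundary of $D$ avoids $A$, so $D$ contains a copy of $A$ next to $s_0$. The frontier of this copy consists of $s_0$ and an initial part of the track. It lies in the boundary of $D$, so the copy is all of $D$. The two halves contribute $(-1)^{\# c}\alpha_c$ and $(-1)^{\# c} q_c \alpha'_c$, as claimed.

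Now let $N \geq 1$ and suppose that the track starts at a negative point $c^-$. The half of the cell bounded by $c$ and $\alpha_c$ consists of two tiles with a common side $e$, see Figure \ref{fig:cell}. At the corner $p_0$, the disk contains a copy of the first tile, whose sides other than $e$ lie in the boundary of $D$. Suppose that $D$ continues across $e$ into the second tile. Then it fills at least two quadrants at both ends of $e$, and so exactly two. The other sides of the second tile then lie in the boundary as well, which forces $N = 0$. Hence $D$ is a single tile. The same argument applies if the track ends at a positive point.

So for $N \geq 1$ the track is outer, unless $D$ is a triangle or quadrilateral tile. These have $N = 1$. In the notation of \eqref{eq:hp}, the triangle has even input and no star, and contributes $[d^-, c^+]$. The quadrilateral with track $[c^-, d^-]$ has odd input and $\varepsilon_1 = 0$, so $\sigma = \# c$. The one with track $[c^+, d^+]$ has the same input and $\varepsilon_1 = 1$, so $\sigma = \# d + 1$. These are the terms of $h_p$.
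\end{proof}

\subsection{The functor equation}
\begin{proposition}
\label{th:functor}
Let $N \geq 1$ and let $p_i: L_{i-1} \to L_i$ be crossings. Assume that $N = 1$ or that $L_0, \dots, L_N$ are pairwise distinct. Then
\begin{multline}
\label{eq:functor}
\sum_{k \geq 1} \ \sum_{\substack{n_1 + \dots + n_k = N \\ n_i \geq 1}} \mu^k_{\LL_q} \big( F^{n_k}(p_N, \dots), \dots, F^{n_1}(\dots, p_1) \big) \\
= \sum_{0 \leq j < i \leq N} (-1)^{\maltese_j} F^{N-i+j+1} \big( p_N, \dots, p_{i+1}, \nu^{i-j}(p_i, \dots, p_{j+1}), p_j, \dots, p_1 \big).
\end{multline}
\end{proposition}

\begin{proof}
Since $F^0 = \delta$ and $\mu^1 = 0$, the left side is the sum of all $\mu^k(F^{n_k}, \dots, F^{n_1})$ with $k \geq 2$ and $n_i \geq 0$. Expand it by Lemma \ref{th:products}. A term consists of bordered disks $D_1, \dots, D_k$ whose inputs are consecutive, possibly empty blocks of $p_1, \dots, p_N$, together with a term (a), (b), (c) or (d) of the product of their tracks. A term on the right consists of a smooth disk and a bordered disk, where the output of the first is an input of the second. We call this type (s). Modulo any power of $\mm$ there are finitely many terms.

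Define a \emph{reflex disk} like a bordered disk with inputs $p_1, \dots, p_N$, except that exactly one of the corners $p_0, \dots, p_{N+1}$ fills three quadrants. Either side at this corner can be prolonged into the interior, see Figure \ref{fig:cuts}. We show that the terms correspond bijectively to reflex disks with a choice of one of these two sides. Then we compare the signs of the two choices.

We lift each configuration to $\tilde S$ and write $\ell_j$ for the line which carries the sides on $L_j$. The hypothesis ensures that $\ell_0, \dots, \ell_N$ are pairwise distinct. For $N = 1$ this holds because lines do not cross themselves. Let $\ell_{-1}$ and $\ell_{N+1}$ both denote the lift of $\Gamma$. Each corner $p_j$ then lies on $\ell_{j-1}$ and $\ell_j$, and on no further line or edge.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, scale=0.85]
\foreach \s in {0, 7.5} {
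\begin{scope}[xshift=\s cm]
\fill[gray!15] (0,0) -- (0,-1.5) -- (-2.6,-1.5) -- (-2.6,1.5) -- (2,1.5) -- (2,0) -- cycle;
\draw (0,0) -- (0,-1.5) -- (-2.6,-1.5) -- (-2.6,1.5) -- (2,1.5) -- (2,0);
\draw[very thick, ->] (0,0) -- (2,0) node[pos=0.6, below] {$\gamma$};
\node[below right] at (0,0) {$p_0$};
\node[below] at (0,-1.5) {$p_1$};
\node[below] at (-2.6,-1.5) {$p_2$};
\node[above] at (-2.6,1.5) {$p_3$};
\node[above] at (2,1.5) {$p_4$};
\node[right] at (2,0) {$p_5$};
\end{scope}}
\draw[dashed] (0,0) -- (0,1.5) node[above] {$r$};
\begin{scope}[xshift=7.5cm]
\draw[very thick] (0,0) -- (-0.8,0) -- (-1.3,0.5) -- (-1.8,0) -- (-1.3,-0.5) -- (-0.8,0);
\draw[very thick] (-1.3,0.5) -- (-1.3,1.5) (-1.8,0) -- (-2.6,0) (-1.3,-0.5) -- (-1.3,-1.5);
\node at (-0.55,-0.85) {$D_1$};
\node at (-2.05,-0.85) {$D_2$};
\node at (-2.05,0.85) {$D_3$};
\node at (0.5,0.8) {$D_4$};
\end{scope}
\end{tikzpicture}
\caption{Schematic of a disk which is reflex at $p_0$. Prolonging $s_0$ gives a term of type (s) in this example. Prolonging the track gives a web and a term of type (b).}
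\label{fig:cuts}
\end{figure}

\medskip\noindent\textbf{Cutting along a curve.}
Let $W$ be a reflex disk, and let $s_j$ be a side at its reflex corner. Prolong $s_j$ along $\ell_j$ until it first meets the boundary, at a point $r$. This point exists because $\ell_j$ is proper. The prolonged side maps injectively into $\ell_j$, so the cut is embedded and $r \notin s_j$. The only corners on $\ell_j$ are the ends of $s_j$, so $r$ is not a corner.

The cut therefore divides $W$ into two polygons with convex corners. If $r$ lies on the track, they are bordered disks with inputs $p_1, \dots, p_j$ and $p_{j+1}, \dots, p_N$, and form a term (a). If $r$ lies on $s_i$, then the piece without the track is a smooth disk with output $r$. Its inputs are the $p_l$ with $\min(i, j) < l \leq \max(i, j)$. We obtain a term (s).

Conversely, take a term (a) or (s), and lift its two disks so that their common corner $r$ agrees. They occupy adjacent quadrants at $r$. For (a) this holds because both lie to the left of the track. For (s) it holds because $r$ is an input of one disk and the output of the other. Thus each disk has a side leaving $r$ along the same ray of some line $\ell_j$, and the disks lie on opposite sides of this ray. The two sides end at $p_j$ and $p_{j+1}$. These points are distinct, since $\ell_{j-1} \neq \ell_{j+1}$.

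Glue the disks along the shorter of the two sides. The corner at $r$ disappears, and the other end of the shorter side becomes reflex. This gluing is inverse to cutting. So the terms (a) and (s) correspond to the cuts along curves.

\medskip\noindent\textbf{Cutting along the dual graph.}
Let $W$ be reflex at $p_0$, with track $\gamma$. The only edge of the graph $W^{-1}(\Gamma)$ which leaves the track is its prolongation at $p_0$. The component containing the track is therefore the union of the track and a connected graph $G$, which meet only at $p_0$. The leaves of $G$ are $z_0 = p_0$ and the points $z_1, \dots, z_{k-1}$ where it reaches the sides $s_j$.

Consider a face enclosed by $G$. The component of the complement of $W^{-1}(\Gamma)$ which runs along its boundary is a copy of a cell, by the covering principle. Being simply connected, it surrounds no other part of $W^{-1}(\Gamma)$, so it is the whole face. Hence $G$ is a web, and in particular $k \geq 2$. Cutting along $G$ leaves $k$ further pieces, which are disks because $G$ is connected. They are bordered disks with tracks $\omega_1, \dots, \omega_{k-1}, \gamma\omega_k$. At $p_0$, the first receives one quadrant and the last receives two. This is a term (b).

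Conversely, given a term (b), fill the enclosed faces of its web with cells and attach $D_i$ along $\omega_i$. At $z_i$ with $0 < i < k$, the corners of $D_i$ and $D_{i+1}$ lie on the two sides of a leg and merge into a straight side. At $z_0$, a corner of $D_1$ and a straight part of the track of $D_k$ merge into a reflex corner. This gluing is inverse to cutting.

In the same way, disks which are reflex at $p_{N+1}$ correspond to terms (c), with $z_0 = p_{N+1}$. For a term (d), the glued boundary would pass straight through $z_0$ as well. This would give $\ell_0 = \ell_N$, so there are no such terms. The bijection is complete.

\medskip\noindent\textbf{Signs.}
Move all terms to the left side. Both cuts of $W$ contribute $\pm q_W \gamma(W)$. Define $\sigma(W)$ by the formula in \eqref{eq:F}. We compute the sign exponent of each cut relative to $\sigma(W)$. Stars on a cut are counted twice and can be ignored.

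For a cut along a web we have $\sum_i \sigma(D_i) = \sigma(W)$. Type (b) has no further sign. Type (c) has the further exponent $|\gamma|$. It equals $\maltese_N$, by \eqref{eq:trackdegree} for the $D_i$ and because $\mu^k$ has degree $2 - k$.

For a cut along $\ell_j$, the explicit signs and the new corner $r$ together contribute $1 + \maltese_j$:
\begin{itemize}
\item If $r$ lies on the track, the exponent in (a) is $|\gamma_1| = 1 + \maltese_j$ by \eqref{eq:trackdegree}.
\item If $r \in s_i$ with $i > j$, the explicit exponent is $1 + \maltese_j$. The corner $r$ contributes $|r|\varepsilon_i$ to both pieces.
\item If $r \in s_i$ with $i < j$, the explicit exponent is $1 + \maltese_i$. The two pieces run along the cut in opposite directions, so $r$ contributes $|r|$ in total. By \eqref{eq:degrees}, $|r| = \maltese_j - \maltese_i$.
\end{itemize}
The corners $p_1, \dots, p_N$ contribute as they do in $W$, with one exception. If $s_j$ is prolonged beyond $p_j$ and $j \geq 1$, then the side following $p_j$ in its piece is the cut, whose direction is opposite to that of $s_j$. This adds $|p_j|$ and turns $1 + \maltese_j$ into $\maltese_{j-1}$. In summary:
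\begin{center}
\begin{tabular}{l|ll|ll}
reflex corner & prolonged side & exponent & prolonged side & exponent \\\hline
$p_0$ & track & $0$ & $s_0$ & $1$ \\
$p_j$, $1 \leq j \leq N$ & $s_{j-1}$ & $1 + \maltese_{j-1}$ & $s_j$ & $\maltese_{j-1}$ \\
$p_{N+1}$ & $s_N$ & $1 + \maltese_N$ & track & $\maltese_N$
\end{tabular}
\end{center}
In each row the two exponents differ by one, so all terms cancel in pairs.
\end{proof}

\subsection{Main result}
The \emph{transversal part} $(\Min\LL_q)_{\mathsf{tr}}$ is the restriction of the minimal model to sequences of pairwise distinct zigzag paths. A \emph{strict isomorphism} consists of a bijection on objects preserving transversality, and of $B$-linear isomorphisms of degree zero between the hom spaces which intertwine all products.

\begin{theorem}
\label{th:main}
Let $Q$ be a geometrically consistent dimer with any spin structure. Choose any admissible splitting of $\LL$, for instance that of \cite{vdK}. Then Theorem \ref{th:transfer} applies to $\LL_q$ and yields a minimal model $\Min\LL_q$ without curvature or differential. Sending each zigzag path to its curve and $h_p$ to $p$ defines a strict isomorphism of deformed $A_\infty$-pre-categories
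\begin{equation*}
(\Min\LL_q)_{\mathsf{tr}} \xrightarrow{\ \sim\ } \relpreFuk Q|_{\Ob\LL}.
\end{equation*}
On transversal sequences, the quasi-isomorphism $\iota: \Min\LL_q \to \LL_q$ is given by \eqref{eq:F}.
\end{theorem}

\begin{proof}
By Lemma \ref{th:flat}, $\LL_q$ is curvature-free. Since $\nu^1 = 0$, Proposition \ref{th:functor} for $N = 1$ says that $F^1(p)$ is closed. By Lemma \ref{th:values}, it lies in $h_p + R_B$. The identity $\id_L$ is closed. The co-identity has the closed lift from Lemma \ref{th:flat}, because long tracks are outer. Hence Theorem \ref{th:transfer} applies, with $\iota^1(h_p) = F^1(p)$.

Identify $h_p$ with $p$, which preserves degrees. We show by induction on $N$ that $\iota^N = F^N$ and $\mu^N_\Min = \nu^N$ on transversal sequences. The case $N = 1$ is done, so let $N \geq 2$. On the right of \eqref{eq:functor}, every term except $F^1 \nu^N$ is a value of some $F^n$ with $n \geq 2$, and lies in $R_B$ by Lemma \ref{th:values}. On the left, the term with $k = 1$ is $\mu^1_{\LL_q} F^N$. In all other terms we may replace $F$ by $\iota$, by induction. Thus
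\begin{equation*}
\sum_{k \geq 2} \sum \mu^k_{\LL_q}(\iota^{n_k}, \dots, \iota^{n_1}) \ \equiv\ \iota^1 \nu^N - \mu^1_{\LL_q} F^N \pmod{R_B}.
\end{equation*}
Here $\nu^N$ takes values in $H_B$ and $F^N$ takes values in $R_B$. This is the defining equation \eqref{eq:transfer}, so $\mu^N_\Min = \nu^N$ and $\iota^N = F^N$.
\end{proof}

\begin{remark}
The proof does not use the $A_\infty$-relations for $\nu$. On transversal sequences they follow from the theorem.
\end{remark}

\appendix

\section{Discussion}
\label{sec:discussion}
In this section, we record the origin of the ingredients and the scope of the argument.

\subsection{Relation to the literature}
\subsubsection{Van de Kreeke}
The theorem is due to \cite{vdK}. So are the deformed zigzag paths, the basis \eqref{eq:hp} with its signs, and the splitting from which we abstracted admissibility. That paper also attaches partial drawings, called subdisks, to the terms of subtrees. They are the nearest precursor of bordered disks. Subdisks are defined recursively from trees, whereas bordered disks are defined without reference to trees. This is why we need neither a classification of terms nor an inverse construction.

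\subsubsection{Abouzaid}
The sign rule and the pairing of terms through polygons with one reflex corner are taken from \cite[Section 3]{Abouzaid}. There, every cut follows a curve and produces two pieces. Here a cut may branch along $\Gamma$, and this accounts for the higher products of $\Gtl_q Q$.

\subsubsection{Zibrowius, Kotelskiy-Watson-Zibrowius and Cohen-Guth}
Intersection points of curves on a marked surface are turned into morphisms of complexes in \cite[Section 4.5]{Zibrowius} and \cite[Section 5]{KWZ}. For the punctured torus, Cohen and Guth \cite{CG} define such a map by counting triangles and compare compositions on the two sides. Our $F^1$ is the analog of these maps for $\Gtl_q Q$.

\subsubsection{Bocklandt-van de Kreeke and Lipshitz-Ozsv\'ath-Thurston}
Webs are essentially the face graphs of \cite{BK} with legs attached. They are also close to the tiling patterns which define the weighted torus algebra of \cite{LOT}. Letting the legs end at marked points is what allows Lemma \ref{th:products} to treat products with identities and higher products by the same rules.

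\subsubsection{Mamaev}
Mamaev \cite{Mamaev} embeds categories of arc systems into geometric Fukaya categories, with coefficients that include relative wrapped Fukaya categories. That setting is $\mathbb{Z}$-graded and requires a surface with boundary, and generation by the arcs is stated there as an expectation. The category $\Gtl_q Q$ is curved and has all punctures filled in, so it is not covered.

\subsection{Non-transversal products}
On the way to its main theorem, \cite[Section 9.5]{vdK} also lists the products of $\Min\LL_q$ on non-transversal sequences. Our proof bypasses that list and does not reprove it. We also do not treat the separate results of \cite{vdK} on general band objects, sphere dimers and mirror objects.

\end{document}
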